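\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=red, urlcolor=blue, citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SPAN}{span}

\title{Hyperconnectivity does not imply rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

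\begin{document}

\maketitle

\begin{abstract}
  A conjecture of Kalai asserts that the rigidity matroid $\RR^d_n$ is freer
  than the hyperconnectivity matroid $\HH^d_n$, that is, that every
  $d$-hyperconnected graph is generically rigid in $\R^d$. We disprove it for
  every $d\geq 1926$, and we show that no constant $k$ makes $\RR^{d+k}_n$
  freer than $\HH^d_n$ for all $d$ and $n$. The counterexamples also work in
  every odd characteristic. In contrast, we prove that the conjecture holds for
  all $d$ if hyperconnectivity is taken in characteristic two.
\end{abstract}

\section{Introduction}

Much of the theory of abstract rigidity matroids, started by
Graver~\cite{graver91}, concerns the position of three matroids in the weak
order: the generic rigidity, hyperconnectivity and cofactor matroids. Jackson
and Tanigawa~\cite{jackson24} proposed to characterize the first two as the
freest matroids with certain prescribed circuits. Bulavka and
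Tancer~\cite{bulavka26} found counterexamples to both proposals, and
Tyomkyn~\cite{tyomkyn26-tensor} then gave counterexamples of full rank for
hyperconnectivity.

These counterexamples are auxiliary matroids built for the purpose, and they
leave open how the three matroids compare with each other. The three have been
conjectured to form a chain. We show that they do not.

\paragraph{Three abstract rigidity matroids.}
We identify a graph with its set of edges and, as in~\cite{bulavka26}, a
matroid with its family of independent sets. Thus $M\subseteq N$ means that $N$
is \emph{freer} than $M$. Let $\RR^d_n$ be the generic $d$-rigidity
matroid~\cite{asimow78}, let $\HH^d_n$ be the generic $d$-hyperconnectivity
matroid of Kalai~\cite{kalai85}, and let $\CC^d_n$ be the generic $d$-cofactor
matroid of Whiteley~\cite{whiteley96}. Their common ground set is the edge set
of $K_n$. For $n\geq d+2$, each of them has rank $dn-\binom{d+1}{2}$ and has
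all copies of $K_{d+2}$ among its circuits. A graph on $n$ vertices is
\emph{generically rigid in $\R^d$} if it spans $\RR^d_n$, and it is
\emph{$d$-hyperconnected} if it spans $\HH^d_n$.

\paragraph{Hyperconnectivity versus rigidity.}
The following conjecture comes from Kalai's comparison of exterior and
symmetric algebraic shifting~\cite[Problem~3 and Section~2.7]{kalai02}. Crespo
Ruiz and Santos~\cite[Conjecture~4.3]{crespo23} state it as the first half of
the conjecture $\HH^d_n\subseteq\RR^d_n\subseteq\CC^d_n$, which they attribute
to Kalai and Whiteley.

\begin{conjecture}[Kalai]
\label{c:kalai}
  For all $d\geq1$ and $n\geq d+2$ we have $\HH^d_n\subseteq \RR^d_n$.
  Equivalently, every $d$-hyperconnected graph is generically rigid in $\R^d$.
\end{conjecture}

The two matroids coincide for $d=1$, and for $d=2$ the conjecture follows from
Laman's theorem~\cite{laman70}. For every $d$, Crespo Ruiz and
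Santos~\cite[Corollary~4.5]{crespo23} proved that bipartite graphs which are
independent in $\HH^d_n$ are independent in $\RR^d_n$. Our main result is that
the conjecture fails in all large dimensions:

\begin{theorem}
\label{t:main}
  Let $d\geq 1926$ and $n\geq 6d-6$. Then there is a $d$-hyperconnected graph
  on $n$ vertices which is not generically rigid in $\R^d$. Moreover, the
  matroids $\HH^d_n$ and $\RR^d_n$ are incomparable.
\end{theorem}

The constant $1926$ is what a short argument gives, and we have not optimized
it. The proof uses no computer calculation.

\paragraph{Changing the dimension and the field.}
One might hope to repair Conjecture~\ref{c:kalai} by allowing a few more
dimensions on the rigidity side. One might also change the field:
hyperconnectivity can be defined over any field $\F$, and the resulting matroid
$\HH^d_n(\F)$ depends only on the characteristic;
see~\cite{brakensiek24,tyomkyn26-plane}. In characteristic zero it is
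$\HH^d_n$. We deduce Theorem~\ref{t:main} from the following stronger
statement.

\begin{theorem}
\label{t:gap}
  For every integer $k\geq0$ there is an integer $d_k$, with $d_0=1926$, such
  that the following holds. For all $d\geq d_k$ and $n\geq 6d-6$ there is a
  graph which is dependent in $\RR^{d+k}_n$ and independent in $\HH^d_n(\F)$
  for every field $\F$ of characteristic different from two.
\end{theorem}

In the one remaining characteristic the conjecture is true. Here $\RR^d_n$
still denotes the usual rigidity matroid over the reals.

\begin{theorem}
\label{t:two}
  Let $\F$ be a field of characteristic two. Then
  $\HH^d_n(\F)\subseteq\RR^d_n$ for all $d\geq1$ and all $n$.
\end{theorem}

Together, the two theorems show that the inclusion
$\HH^d_n(\F)\subseteq\RR^d_n$ holds for all $d$ and $n$ if and only if $\F$ has
characteristic two.

The graph in Theorem~\ref{t:gap} is explicit. It is a union of three complete
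bipartite graphs from which some edges are deleted. Each deleted edge imposes a
linear equation on the stresses of the union, and the equations for rigidity
and for hyperconnectivity differ by a sign. For rigidity, they have a solution
given by monomials. With the other sign, they imply many systems of the form
$x+y=y+z=z+x=0$, and these force the stress to vanish unless the characteristic
is two.

\paragraph{Outline.}
Section~\ref{s:stresses} describes the two matroids in terms of stresses. In
Section~\ref{s:systems} we solve the two linear systems on which the
counterexamples rest. We construct the graph and prove Theorems~\ref{t:main}
and~\ref{t:gap} in Section~\ref{s:counter}, and we prove Theorem~\ref{t:two} in
Section~\ref{s:two}. Section~\ref{s:questions} collects some open problems.

\section{Stresses in the hyperconnectivity and rigidity matroids}
\label{s:stresses}

Let $G$ be a graph on a set $V$ of $n$ vertices. A \emph{configuration in
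$\F^d$} is a matrix $p\in\F^{V\times d}$. We write $p_v$ for its row indexed by
$v$. The configuration is \emph{generic} if its entries are algebraically
independent over the prime field. A \emph{dependency} of $p$ is a column vector
$\lambda\in\F^V$ with $\lambda^\top p=\sum_v\lambda(v)p_v=0$. If the rows of a
matrix $A$ are indexed by $V$ and $S\subseteq V$, then $A[S]$ denotes the
submatrix formed by the rows in $S$.

\paragraph{Hyperconnectivity matroid.}
A \emph{skew stress} of $(G,p)$ is a matrix $\Omega\in\F^{V\times V}$ with zero
diagonal such that
\[
  \Omega^\top=-\Omega,\qquad \Omega p=0,\qquad
  \Omega_{uv}=0 \text{ for all distinct non-adjacent } u,v.
\]
The graph $G$ is independent in $\HH^d_n(\F)$ if $(G,p)$ has no nonzero skew
stress, where $p$ is a generic $d$-dimensional configuration over an extension
of $\F$. This is Kalai's definition~\cite{kalai85} in coordinates: the skew
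stress $\Omega$ corresponds to the multicycle
$\sum_{u<v}\Omega_{uv}\,e_u\wedge e_v$.

The equations $\Omega p=0$ form a linear system with one unknown for each edge,
and the minors of this system are integer polynomials in the entries of $p$.
Therefore, to prove that $G$ is independent in $\HH^d_n(\F)$, it is enough to
find one configuration $p$ over an extension of $\F$, generic or not, for which
$(G,p)$ has no nonzero skew stress.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that every
vertex has at most $d$ later neighbors. We use the following standard fact.

\begin{lemma}
\label{l:degenerate}
  Let $\Omega$ be a skew stress of $(G,p)$ whose rows outside a set
  $W\subseteq V$ vanish. Assume that the subgraph induced by $W$ is
  $d$-degenerate and that any at most $d$ of the vectors $p_w$, $w\in W$, are
  linearly independent. Then $\Omega=0$.
\end{lemma}

\begin{proof}
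  Suppose that $\Omega\neq0$, and let $v$ be the first vertex in the degeneracy
  order of $W$ whose row is nonzero. The columns of the earlier vertices, and
  of the vertices outside $W$, vanish by skew-symmetry. Hence the row of $v$ is
  a nonzero dependency supported on at most $d$ vertices of $W$, a
  contradiction.
\end{proof}

\paragraph{Rigidity matroid.}
We use homogeneous coordinates. Let $P$ be a generic configuration in
$\R^{d+1}$. A \emph{symmetric stress} of $(G,P)$ is a matrix
$\Omega\in\R^{V\times V}$, with no condition on its diagonal, such that
\[
  \Omega^\top=\Omega,\qquad \Omega P=0,\qquad
  \Omega_{uv}=0 \text{ for all distinct non-adjacent } u,v.
\]
The graph $G$ is independent in $\RR^d_n$ if and only if $(G,P)$ has no nonzero
symmetric stress. To compare this with the usual definition, write
$P_v=\alpha_v(q_v,1)$, so that $q$ is a generic configuration in $\R^d$, and
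set $\omega_{uv}=\alpha_u\alpha_v\Omega_{uv}$. Then $\Omega P=0$ says that
$\omega_{uu}=-\sum_{v\neq u}\omega_{uv}$ and
$\sum_{v\neq u}\omega_{uv}(q_v-q_u)=0$ for every $u$. The first condition
determines the diagonal, and the second is the equilibrium condition for the
framework $(G,q)$.

In both matroids, adding isolated vertices does not affect independence.

\paragraph{Complete bipartite graphs.}
For disjoint sets $S,T\subseteq V$, let $K(S,T)$ be the complete bipartite
graph with parts $S$ and $T$. Products of dependencies give stresses of this
graph. The observation goes back to Bolker and Roth~\cite{bolker80} for
rigidity; for hyperconnectivity see~\cite{kalai85,crespo23}.

\begin{lemma}
\label{l:bipartite}
  Let $L$ and $Y$ be $V\times r$ matrices whose columns are dependencies of a
  configuration. Assume that the rows of $L$ vanish outside $S$ and the rows of
  $Y$ vanish outside $T$, where $S\cap T=\emptyset$. Then $LY^\top-YL^\top$ is
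  a skew stress of $K(S,T)$. Over the reals, $LY^\top+YL^\top$ is a symmetric
  stress of $K(S,T)$ with zero diagonal.
\end{lemma}

\begin{proof}
  Both $L^\top$ and $Y^\top$ annihilate the configuration, and the nonzero
  entries of $LY^\top$ lie in $S\times T$.
\end{proof}

\paragraph{Cones.}
Let $\cone(G)$ be the graph $G$ together with a new vertex, the \emph{apex},
which is adjacent to all of $V$. The next lemma is needed only for odd $d$ in
Theorem~\ref{t:two}.

\begin{lemma}
\label{l:cone}
  \begin{enumerate}[(a)]
    \item If $G$ is independent in $\HH^d_n(\F)$, then $\cone(G)$ is
      independent in $\HH^{d+1}_{n+1}(\F)$.
    \item The graph $G$ is independent in $\RR^d_n$ if and only if $\cone(G)$
      is independent in $\RR^{d+1}_{n+1}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (b) is the coning theorem of Whiteley~\cite{whiteley83}. Part (a)
  appears in~\cite{kalai85,bulavka26} over the reals, and we check it for an
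  arbitrary field. Let $(G,p)$ have no nonzero skew stress. Place each $v\in V$
  at $(p_v,0)$ and the apex at $(0,\dots,0,1)$. For a skew stress of the cone,
  the equations in the last coordinate say that the column of the apex
  vanishes. What remains is a skew stress of $(G,p)$, so it vanishes too.
\end{proof}

\section{Two linear systems that differ by a sign}
\label{s:systems}

In this section and the next one, $r\geq2$ is an integer, and $a,b,c$ always
denote the three elements of $\{1,2,3\}$ in some order.

\paragraph{Pointed partitions.}
Fix a set $J$ of size $r^2+2r-2$. A \emph{pointed partition} is a tuple
$\tau=(s;j,I_1,I_2,I_3)$ such that $s\in\{1,\dots,3r-2\}$, the set $J$ is the
disjoint union of $\{j\}$, $I_1$, $I_2$ and $I_3$, and
\[
  |I_1|=|I_2|=r-1,\qquad |I_3|=r^2-1.
\]
We call $j=j(\tau)$ the \emph{point} of $\tau$, and we denote by $\PP$ the set
of all pointed partitions. The index $s$ only serves to produce $3r-2$ disjoint
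copies of the same structure. We have
\begin{equation}
\label{e:size}
  |\PP|=(3r-2)\cdot\frac{(r^2+2r-2)!}{(r-1)!\,(r-1)!\,(r^2-1)!}.
\end{equation}

We write $\tau\sim_c\tau'$ if $\tau$ and $\tau'$ have the same $s$, the same
$I_a$ and the same $I_b$. This is an equivalence relation. The members of the
class of $\tau$ are obtained by choosing an arbitrary element of
$I_c\cup\{j\}$ as the point. Consequently:
\begin{itemize}
  \item[(P1)] every class of $\sim_3$ has $r^2$ members, and their points are
    distinct;
  \item[(P2)] every class of $\sim_1$ or $\sim_2$ has $r$ members, and their
    points are distinct.
\end{itemize}

\begin{example}
\label{ex:two}
  Theorem~\ref{t:main} needs only the case $r=2$. Then $|J|=6$, and a pointed
  partition amounts to an index $s\in\{1,2,3,4\}$ and an ordered triple of
  distinct elements of $J$. Hence $|\PP|=4\cdot120=480$.
\end{example}

\paragraph{The system for rigidity.}
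The first system has a scalar unknown $z^\tau_{ab}$ for each $\tau\in\PP$ and
each ordered pair $a\neq b$.

\begin{lemma}
\label{l:scalar}
  Let $\lambda_1,\lambda_2,\lambda_3\colon J\to\R\setminus\{0\}$. The real
  solutions of the system
  \begin{align}
    z^\tau_{ab}+z^{\tau'}_{ba}&=0 &&\text{whenever }\tau\sim_c\tau',
    \label{e:s1}\\
    z^\tau_{ab}\lambda_b(j(\tau))+z^\tau_{ac}\lambda_c(j(\tau))&=0
    &&\text{for all }\tau\text{ and }a
    \label{e:s2}
  \end{align}
  form a space of dimension at least $3r-2$.
\end{lemma}

\begin{proof}
  Let $\gamma\in\R^{3r-2}$. For $\tau=(s;j,I_1,I_2,I_3)$ we set
  \[
    \mu_\tau=\gamma_s\prod_{h\in I_1}\lambda_1(h)\prod_{h\in I_2}\lambda_2(h)
    \prod_{h\in I_3}\lambda_3(h)
    \qquad\text{and}\qquad
    z^\tau_{ab}=\sgn(a,b,c)\,\lambda_c(j)\,\mu_\tau,
  \]
  where $\sgn(a,b,c)$ is the sign of the permutation $(a,b,c)$. The product
  \[
    \lambda_c(j)\,\mu_\tau=\gamma_s\prod_{h\in I_a}\lambda_a(h)
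    \prod_{h\in I_b}\lambda_b(h)\prod_{h\in J\setminus(I_a\cup I_b)}\lambda_c(h)
  \]
  depends only on the $\sim_c$-class of $\tau$. As
  $\sgn(b,a,c)=-\sgn(a,b,c)$, this gives~\eqref{e:s1}. The left-hand side
  of~\eqref{e:s2} equals
  \[
    \bigl(\sgn(a,b,c)+\sgn(a,c,b)\bigr)\lambda_b(j)\lambda_c(j)\mu_\tau=0.
  \]
  Finally, the map $\gamma\mapsto z$ is linear, and it is injective because the
  functions $\lambda_1,\lambda_2,\lambda_3$ have no zeros.
\end{proof}

\paragraph{The system for hyperconnectivity.}
In the second system the unknowns are $r\times r$ matrices, and the sign
in~\eqref{e:s1} is reversed. Let $\F$ be an infinite field. Choose distinct
elements $t_j\in\F$ for $j\in J$, and define column vectors in $\F^r$ by
\begin{equation}
\label{e:ell}
  \ell_1(j)=\ell_3(j)=(1,t_j,t_j^2,\dots,t_j^{r-1})^\top,\qquad
  \ell_2(j)=(1,t_j^r,t_j^{2r},\dots,t_j^{(r-1)r})^\top.
\end{equation}

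\begin{lemma}
\label{l:matrix}
  Assume that the characteristic of $\F$ is not two. If matrices
  $Z^\tau_{ab}\in\F^{r\times r}$ satisfy
  \begin{align}
    Z^\tau_{ab}-(Z^{\tau'}_{ba})^\top&=0 &&\text{whenever }\tau\sim_c\tau',
    \label{e:m1}\\
    Z^\tau_{ab}\,\ell_b(j(\tau))+Z^\tau_{ac}\,\ell_c(j(\tau))&=0
    &&\text{for all }\tau\text{ and }a,
    \label{e:m2}
  \end{align}
  then all of them are zero.
\end{lemma}

\begin{proof}
  Equation~\eqref{e:m1} with $\tau'=\tau$ gives
  $Z^\tau_{ba}=(Z^\tau_{ab})^\top$. Using~\eqref{e:m1} again, we see that
  $Z^\tau_{ab}$ is constant on every class of $\sim_c$.

  Fix $\tau$, let $j=j(\tau)$, and set
  $w_{ab}=\ell_a(j)^\top Z^\tau_{ab}\,\ell_b(j)$. Then $w_{ab}=w_{ba}$. We
  multiply~\eqref{e:m2} from the left by $\ell_a(j)^\top$, for $a=1,2,3$, and
  obtain
  \[
    w_{12}+w_{13}=0,\qquad w_{12}+w_{23}=0,\qquad w_{13}+w_{23}=0.
  \]
  Hence $2w_{12}=0$, and so $w_{12}=0$.

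  Now consider a class of $\sim_3$, and let
  $Z=(\zeta_{\alpha\beta})_{\alpha,\beta=0}^{r-1}$ be the common value of
  $Z^\tau_{12}$ on it. By~(P1) and the previous paragraph,
  \[
    0=\ell_1(j)^\top Z\,\ell_2(j)
    =\sum_{\alpha,\beta=0}^{r-1}\zeta_{\alpha\beta}\,t_j^{\alpha+r\beta}
  \]
  for $r^2$ distinct elements $j$. The exponents $\alpha+r\beta$ are distinct
  and smaller than $r^2$, so $Z=0$. Thus $Z^\tau_{12}=Z^\tau_{21}=0$ for every
  $\tau$.

  For $a=1,2$, equation~\eqref{e:m2} now reads
  $Z^\tau_{a3}\,\ell_3(j(\tau))=0$. The matrix $Z^\tau_{13}$ is constant on
  classes of $\sim_2$, and $Z^\tau_{23}$ is constant on classes of $\sim_1$.
  By~(P2), each of these matrices annihilates $\ell_3(j)$ for $r$ distinct
  elements $j$. These $r$ vectors are the columns of an invertible Vandermonde
  matrix. Hence $Z^\tau_{13}$ and $Z^\tau_{23}$ vanish, and so do their
  transposes $Z^\tau_{31}$ and $Z^\tau_{32}$.
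\end{proof}

\section{Counterexamples to Kalai's conjecture}
\label{s:counter}

Given $k\geq0$, we set
\[
  r=k+2\qquad\text{and}\qquad d_k=2r|\PP|+|J|.
\]
By Example~\ref{ex:two}, we have $d_0=4\cdot480+6=1926$. We fix $d\geq d_k$.

\paragraph{The graph.}
The vertex set $V$ is the disjoint union of the following sets:
\begin{itemize}
  \item the set $J$;
  \item for each $\tau\in\PP$ and each $a$, a set $V_{\tau,a}$ of size $r$; we
    write $V_a=\bigcup_{\tau\in\PP}V_{\tau,a}$;
  \item for each $a$, sets $B_a$, $C_a$ and $Q_a$ of sizes $d-r|\PP|-|J|$, $r$
    and $d$, respectively.
\end{itemize}
We order each of the sets $V_{\tau,a}$ and $C_a$, so that it can index the rows
of an $r\times r$ matrix. Let
\[
  S_a=J\cup V_a\cup B_a\cup C_a,\qquad T_a=V_b\cup V_c\cup Q_a,\qquad
  G^+=\bigcup_{a=1}^3K(S_a,T_a).
\]
The sets $S_a$ and $T_a$ are disjoint, and $|S_a|=d+r$. The neighborhoods in
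$G^+$ are listed in Table~\ref{tab:graph}. The number of vertices is
\[
  |J|+3(2d+r-|J|)=6d-2r^2-r+4\leq 6d-6.
\]

\begin{table}[ht]
\begin{center}
  \begin{tabular}{ccc}
    set & size & neighborhood of each of its vertices in $G^+$\\
    \hline
    $C_a$ & $r$ & $T_a$\\
    $Q_a$ & $d$ & $S_a$\\
    $B_a$ & $d-r|\PP|-|J|$ & $T_a$\\
    $V_a$ & $r|\PP|$ & $T_a\cup S_b\cup S_c$\\
    $J$ & $r^2+2r-2$ & $T_1\cup T_2\cup T_3$
  \end{tabular}
\end{center}
\caption{The vertices of $G^+$.}
\label{tab:graph}
\end{table}

The graph $G$ is obtained from $G^+$ by deleting
\begin{itemize}
  \item[(D1)] all edges between $V_{\tau,a}$ and $V_{\tau',b}$, whenever
    $\tau\sim_c\tau'$ (this includes $\tau=\tau'$);
  \item[(D2)] all edges between $V_{\tau,a}$ and the vertex $j(\tau)$, for all
    $\tau$ and $a$.
\end{itemize}
A stress of $G$, symmetric or skew, is the same as a stress of $G^+$ which
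vanishes on the deleted edges.

\begin{proof}[Proof of Theorem~\ref{t:gap}]
  We show that $G$ has the required properties.

  \medskip
  \noindent{\bf Claim: $G$ is dependent in $\RR^{d+k}_n$.}
  Let $P$ be a generic configuration of $V$ in $\R^{d+k+1}=\R^{d+r-1}$. Since
  $|S_a|=d+r$, there is a dependency $\lambda_a$ of $P$ whose support is
  exactly $S_a$. We consider the system of Lemma~\ref{l:scalar} for the
  restrictions of $\lambda_1,\lambda_2,\lambda_3$ to $J$. To a solution $z$ we
  assign vectors $x_1,x_2,x_3\in\R^V$ by
  \[
    x_b(u)=z^\tau_{ab}\,\lambda_a(u)\qquad
    \text{for }u\in V_{\tau,a}\text{ with }a\neq b,
  \]
  and $x_b(u)=0$ for all other $u$. These vectors depend linearly on $z$, and
  they all vanish only if $z=0$.

  The subspace $\SPAN\{P_q\colon q\in Q_b\}$ has codimension $r-1$. Hence the
  conditions
  \[
    x_b^\top P\in\SPAN\{P_q\colon q\in Q_b\}\qquad\text{for }b=1,2,3
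  \]
  amount to $3r-3$ homogeneous linear equations on $z$. By
  Lemma~\ref{l:scalar}, some solution $z\neq0$ satisfies them. We fix such a
  solution. By changing $x_b$ on $Q_b$ only, we obtain a dependency $y_b$ of
  $P$ which vanishes outside $T_b$. By Lemma~\ref{l:bipartite},
  \begin{equation}
  \label{e:symmetric}
    \Omega=\sum_{i=1}^3\bigl(\lambda_iy_i^\top+y_i\lambda_i^\top\bigr)
  \end{equation}
  is a symmetric stress of $(G^+,P)$. Its row at a vertex $w\in C_b$ is
  $\lambda_b(w)y_b^\top$. As some $y_b$ is nonzero, we get $\Omega\neq0$.

  It remains to check that $\Omega$ vanishes on the deleted edges. A vertex of
  $V_a$ lies in $S_a$ but not in $S_b$ or $S_c$. Thus, for $u\in V_{\tau,a}$
  and $v\in V_{\tau',b}$ with $\tau\sim_c\tau'$, equation~\eqref{e:s1} gives
  \[
    \Omega_{uv}=\lambda_a(u)y_a(v)+y_b(u)\lambda_b(v)
    =\lambda_a(u)\lambda_b(v)\bigl(z^{\tau'}_{ba}+z^\tau_{ab}\bigr)=0.
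  \]
  Next, the vectors $y_1,y_2,y_3$ vanish on $J$, and $y_a$ vanishes on $V_a$.
  Thus, for $u\in V_{\tau,a}$ and $j=j(\tau)$, equation~\eqref{e:s2} gives
  \[
    \Omega_{uj}=y_b(u)\lambda_b(j)+y_c(u)\lambda_c(j)
    =\lambda_a(u)\bigl(z^\tau_{ab}\lambda_b(j)+z^\tau_{ac}\lambda_c(j)\bigr)=0.
  \]
  So $\Omega$ is a nonzero symmetric stress of $(G,P)$, and the claim follows.

  \medskip
  Now let $\F$ be a field of characteristic different from two. After passing
  to an extension, we may assume that it is infinite. For each $a$, we define a
  matrix $L_a\in\F^{V\times r}$ as follows:
  \begin{itemize}
    \item $L_a[C_a]$ and $L_a[V_{\tau,a}]$, for all $\tau\in\PP$, are identity
      matrices;
    \item the row of $j\in J$ is $\ell_a(j)^\top$, where $\ell_a(j)$ is given
      by~\eqref{e:ell};
    \item all other rows are zero.
  \end{itemize}
  In particular, the rows of $L_a$ vanish outside $S_a$. We choose a
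  configuration $p$ in $\F^d$ adapted to these matrices. On
  $W=V\setminus(C_1\cup C_2\cup C_3)$ we take vectors any $d$ of which are
  linearly independent. On $C_a$ we set $p[C_a]=-L_a[W]^\top p[W]$. Then
  $L_a^\top p=0$, so the columns of $L_a$ are dependencies of $p$.

  \medskip
  \noindent{\bf Claim: every skew stress $\Omega$ of $(G^+,p)$ has the form
  \begin{equation}
  \label{e:skew}
    \Omega=\sum_{i=1}^3\bigl(L_iY_i^\top-Y_iL_i^\top\bigr),
  \end{equation}
  where $Y_i\in\F^{V\times r}$ vanishes outside $T_i$ and $Y_i^\top p=0$.}
  Set $Y_a=\Omega[C_a]^\top$. Then $Y_a^\top p=0$ because $\Omega p=0$. The
  rows of $Y_a$ vanish outside $T_a$, since $T_a$ is the neighborhood of every
  vertex of $C_a$. By Lemma~\ref{l:bipartite}, the matrix
  $\Omega_a=L_aY_a^\top-Y_aL_a^\top$ is a skew stress of $(G^+,p)$. As
  $L_a[C_a]$ is the identity and $Y_a[C_a]=0$, we have
  $\Omega_a[C_a]=Y_a^\top=\Omega[C_a]$. The rows of $\Omega_a$ in
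  $C_b\cup C_c$ vanish, because this set is disjoint from $S_a\cup T_a$. Hence
  \[
    \Omega'=\Omega-\Omega_1-\Omega_2-\Omega_3
  \]
  is a skew stress of $(G^+,p)$ whose rows outside $W$ vanish.

  We order $W$ by listing first the three sets $Q_a$, then the three sets
  $B_a$, then the three sets $V_a$, and finally $J$. The neighbors in $W$ of a
  vertex of $Q_a$ form the set $S_a\setminus C_a$, which has size $d$. The
  later neighbors of a vertex of $B_a\cup V_a$ lie in $V_b\cup V_c\cup J$,
  which has size $d_k\leq d$. A vertex of $J$ has no later neighbors. So $W$
  induces a $d$-degenerate subgraph of $G^+$, and Lemma~\ref{l:degenerate}
  gives $\Omega'=0$, as claimed.

  \medskip
  \noindent{\bf Claim: $G$ is independent in $\HH^d_n(\F)$.}
  Let $\Omega$ be a skew stress of $(G,p)$. We write it in the
  form~\eqref{e:skew} and set
  \[
    Z^\tau_{ab}=Y_b[V_{\tau,a}]\in\F^{r\times r}.
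  \]
  Recall that $L_a[V_{\tau,a}]$ is the identity, while $L_b$, $L_c$ and $Y_a$
  vanish on $V_a$, and $Y_1,Y_2,Y_3$ vanish on $J$. Therefore the submatrix of
  $\Omega$ with rows $V_{\tau,a}$ and columns $V_{\tau',b}$ is
  \[
    L_a[V_{\tau,a}]\,Y_a[V_{\tau',b}]^\top-Y_b[V_{\tau,a}]\,L_b[V_{\tau',b}]^\top
    =(Z^{\tau'}_{ba})^\top-Z^\tau_{ab},
  \]
  and the submatrix with rows $V_{\tau,a}$ and the single column $j\in J$ is
  \[
    -Z^\tau_{ab}\,\ell_b(j)-Z^\tau_{ac}\,\ell_c(j).
  \]
  Since $\Omega$ vanishes on the edges in (D1) and (D2), the matrices
  $Z^\tau_{ab}$ satisfy~\eqref{e:m1} and~\eqref{e:m2}. By Lemma~\ref{l:matrix},
  all of them are zero. Thus every column of $Y_b$ is a dependency of $p$
  supported on $Q_b$. The $d$ vectors $p_q$, $q\in Q_b$, are linearly
  independent, so $Y_b=0$ for every $b$, and $\Omega=0$. We have found a
  configuration for which $G$ has no nonzero skew stress. This proves the claim
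  and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Take the graph from Theorem~\ref{t:gap} with $k=0$, and extend it to a basis
  $G'$ of $\HH^d_n$. Then $G'$ is $d$-hyperconnected. It has exactly
  $dn-\binom{d+1}{2}$ edges and it is dependent in $\RR^d_n$. Hence it does not
  span $\RR^d_n$, that is, it is not generically rigid in $\R^d$. In
  particular, $\HH^d_n\not\subseteq\RR^d_n$.

  The reverse inclusion is known to fail: for $d\geq2$, the graph
  $K_{d+1,d+1}$ is a circuit in $\HH^d_n$~\cite{kalai85} and is independent in
  $\RR^d_n$~\cite{bolker80,whiteley96}.
\end{proof}

\begin{remark}
  The proof also compares two matrix completion problems. The
  stress~\eqref{e:symmetric} has zero diagonal, so it is a linear relation
  among the gradients of the inner products $\langle P_u,P_v\rangle$,
  $uv\in G$, at a generic point. These inner products are therefore
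  algebraically dependent. On the other hand, for even $d$ the matroid
  $\HH^d_n$ is the algebraic matroid of skew-symmetric matrices of rank at most
  $d$~\cite[Proposition~3.1]{crespo23}. So, for even $d\geq d_k$, generic
  complex entries prescribed above the diagonal at the edges of $G$ can be
  completed to a skew-symmetric matrix of rank at most $d$. They cannot be
  completed to a symmetric matrix of rank at most $d+k+1$, even though its
  diagonal is free.
\end{remark}

\section{Characteristic two}
\label{s:two}

The proof of Theorem~\ref{t:two} uses a classical fact, which also underlies
the exceptional isogeny $\mathrm{SO}_{2m+1}\to\mathrm{Sp}_{2m}$ in
characteristic two. Modulo two, the polarization of the quadratic form
$x_1y_1+\dots+x_my_m+z^2$ is a symplectic form that does not involve $z$. To
exploit this, we reduce algebraic relations modulo two, and we pass between
relations and stresses by the Jacobian criterion.

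\begin{lemma}[Jacobian criterion]
\label{l:jacobian}
  Let $f_1,\dots,f_N\in\F[\xi_1,\dots,\xi_M]$, and regard their gradients as
  vectors over $\F(\xi_1,\dots,\xi_M)$.
  \begin{enumerate}[(a)]
    \item If $\F=\Q$ and the polynomials are algebraically independent, then
      their gradients are linearly independent.
    \item If $\F=\F_2$ and the gradients are linearly independent, then the
      polynomials are algebraically independent.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both parts are standard. For (a), the field $\Q(f_1,\dots,f_N)$ has a
  derivation which maps a given $f_i$ to $1$ and the other polynomials to $0$.
  In characteristic zero it extends to $\Q(\xi_1,\dots,\xi_M)$, where it is a
  linear combination of the partial derivatives. So the gradient of $f_i$ is
  not in the span of the other gradients.

  For (b), suppose that $g(f_1,\dots,f_N)=0$, where $g\neq0$ has the least
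  possible degree. By the chain rule and the independence of the gradients,
  every partial derivative of $g$ vanishes at $(f_1,\dots,f_N)$. By minimality,
  every partial derivative of $g$ is the zero polynomial. Over $\F_2$ this
  means that $g=h^2$, and $h$ is a relation of smaller degree, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
  By Lemma~\ref{l:cone}, the statement for $d+1$ implies the statement for $d$.
  So we may assume that $d=2m$. Let $G$ be a graph on a set $V$ of $n$ vertices
  which is independent in $\HH^d_n(\F)=\HH^d_n(\F_2)$.

  For each $v\in V$ we take a row $P_v=(x_v,y_v,z_v)$ of $d+1$ variables, where
  $x_v$ and $y_v$ have $m$ entries each. Consider the integer polynomials
  \begin{align*}
    f_{uv}&=\langle x_u,y_v\rangle+\langle x_v,y_u\rangle+2z_uz_v
    &&\text{for }uv\in G,\\
    f_v&=\langle x_v,y_v\rangle+z_v^2 &&\text{for }v\in V,
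  \end{align*}
  and let $\bar f_{uv}$ and $\bar f_v$ be their reductions modulo two.

  \medskip
  \noindent{\bf Claim: the reductions are algebraically independent over
  $\F_2$.}
  The polynomial $\bar f_{uv}$ involves none of the variables $z_w$. Its
  gradient with respect to $(x_u,y_u)$ is $(y_v,x_v)$, and symmetrically for
  $v$. Since signs do not matter in characteristic two, a linear relation among
  the gradients of the $\bar f_{uv}$ is a skew stress of $G$ for the generic
  configuration $p_v=(y_v,x_v)$. As $G$ is independent, the only such stress is
  zero. By Lemma~\ref{l:jacobian}(b), the $\bar f_{uv}$ are algebraically
  independent. They lie in the field generated by the $x$- and $y$-variables.
  Over this field the $\bar f_v$ are nonconstant polynomials in distinct
  variables $z_v$, so they are algebraically independent over it. The claim
  follows.

  \medskip
  \noindent{\bf Claim: $G$ is independent in $\RR^d_n$.}
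  A nonzero polynomial relation over $\Q$ among the $f_{uv}$ and $f_v$ could be
  scaled to have integer coefficients with greatest common divisor one. Its
  reduction modulo two would contradict the previous claim. So these
  polynomials are algebraically independent over $\Q$. By
  Lemma~\ref{l:jacobian}(a), their gradients are linearly independent at a
  generic configuration $P$ in $\R^{d+1}$.

  We have $f_{uv}=P_uAP_v^\top$ and $f_v=\frac12P_vAP_v^\top$ for the symmetric
  matrix
  \[
    A=\begin{pmatrix}0&\mathrm{Id}_m&0\\ \mathrm{Id}_m&0&0\\0&0&2\end{pmatrix}.
  \]
  Let $\Omega$ be a symmetric stress of $(G,P)$. In the vector
  \[
    \sum_{uv\in G}\Omega_{uv}\nabla f_{uv}(P)+\sum_{v\in V}\Omega_{vv}\nabla f_v(P),
  \]
  the block of coordinates belonging to a vertex $u$ equals
  $\bigl(\sum_{v\in V}\Omega_{uv}P_v\bigr)A=0$. The gradients are linearly
  independent, so $\Omega=0$.
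\end{proof}

\section{Questions}
\label{s:questions}

\paragraph{Small dimensions.}
Our construction needs a large $d$ because all the sets $V_{\tau,a}$ with a
given $a$ have to fit into the support of one dependency. It does not decide
Conjecture~\ref{c:kalai} for $3\leq d\leq1925$. The case $d=3$ is implied by
Graver's conjecture~\cite{graver91} that $\RR^3_n$ is the freest abstract
$3$-rigidity matroid.

\begin{question}
  What is the least $d$ such that $\HH^d_n\not\subseteq\RR^d_n$ for some $n$?
  In particular, is every $4$-hyperconnected graph generically rigid in $\R^4$?
\end{question}

\paragraph{The size of the gap.}
Let $g(d)$ be the least $k\geq0$ such that $\HH^d_n\subseteq\RR^{d+k}_n$ for
all $n$. A graph independent in $\HH^d_n$ is $(2d-1)$-degenerate, and hence
independent in $\RR^{2d-1}_n$. This gives $g(d)\leq d-1$. By~\eqref{e:size} we
have $d_k=(k+2)^{O(k+2)}$. So Theorem~\ref{t:gap} shows that, for large $d$,
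the value $g(d)$ is at least a positive constant times $\log d/\log\log d$.

\begin{question}
  How fast does $g(d)$ grow? Is it true that $g(d)=o(d)$?
\end{question}

\paragraph{The cofactor matroid.}
Whiteley~\cite[Conjecture~11.5.1]{whiteley96} conjectured that $\CC^d_n$ is the
freest abstract $d$-rigidity matroid, and Clinch, Jackson and
Tanigawa~\cite{clinch22} proved this for $d=3$. Our method does not apply to
$\CC^d_n$. It relies on the stresses of complete bipartite graphs from
Lemma~\ref{l:bipartite}, whereas $K_{d+2,d+2}$ is independent in $\CC^d_n$ for
$d\geq4$~\cite{whiteley96,bulavka26}. By Theorem~\ref{t:main}, neither of
$\HH^d_n$ and $\RR^d_n$ contains the other in general, so there are two
separate comparisons to make.

\begin{question}
  Let $d\geq4$. Is it true that $\RR^d_n\subseteq\CC^d_n$ for all $n$? Is it
  true that $\HH^d_n\subseteq\CC^d_n$ for all $n$?
\end{question}

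\begin{thebibliography}{BDG+24}

\bibitem[AR78]{asimow78}
L.~Asimow and B.~Roth.
\newblock The rigidity of graphs.
\newblock {\em Trans. Amer. Math. Soc.}, 245:279--289, 1978.

\bibitem[BDG+24]{brakensiek24}
J.~Brakensiek, M.~Dhar, J.~Gao, S.~Gopi, and M.~Larson.
\newblock Rigidity matroids and linear algebraic matroids with applications to
  matrix completion and tensor codes.
\newblock {\em arXiv preprint arXiv:2405.00778}, 2024.

\bibitem[BR80]{bolker80}
E.~D. Bolker and B.~Roth.
\newblock When is a bipartite graph a rigid framework?
\newblock {\em Pacific J. Math.}, 90(1):27--44, 1980.

\bibitem[BT26]{bulavka26}
D.~Bulavka and M.~Tancer.
\newblock Maximal matroids and counterexamples.
\newblock {\em arXiv preprint arXiv:2606.14663}, 2026.

\bibitem[CJT22]{clinch22}
K.~Clinch, B.~Jackson, and S.~Tanigawa.
\newblock Abstract 3-rigidity and bivariate {$C^1_2$}-splines {I}: {W}hiteley's
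  maximality conjecture.
\newblock {\em Discrete Anal.}, Paper No.~2, 2022.

\bibitem[CS23]{crespo23}
L.~Crespo~Ruiz and F.~Santos.
\newblock Bar-and-joint rigidity on the moment curve coincides with cofactor
  rigidity on a conic.
\newblock {\em Comb. Theory}, 3(1), Paper No.~15, 2023.

\bibitem[Gra91]{graver91}
J.~E. Graver.
\newblock Rigidity matroids.
\newblock {\em SIAM J. Discrete Math.}, 4(3):355--368, 1991.

\bibitem[JT24]{jackson24}
B.~Jackson and S.~Tanigawa.
\newblock Maximal matroids in weak order posets.
\newblock {\em J. Combin. Theory Ser. B}, 165:20--46, 2024.

\bibitem[Kal85]{kalai85}
G.~Kalai.
\newblock Hyperconnectivity of graphs.
\newblock {\em Graphs Combin.}, 1(1):65--79, 1985.

\bibitem[Kal02]{kalai02}
G.~Kalai.
\newblock Algebraic shifting.
\newblock In {\em Computational commutative algebra and combinatorics ({O}saka,
  1999)}, volume~33 of {\em Adv. Stud. Pure Math.}, pages 121--163. Math. Soc.
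  Japan, Tokyo, 2002.

\bibitem[Lam70]{laman70}
G.~Laman.
\newblock On graphs and rigidity of plane skeletal structures.
\newblock {\em J. Engrg. Math.}, 4:331--340, 1970.

\bibitem[Tyo26a]{tyomkyn26-tensor}
M.~Tyomkyn.
\newblock Generic tensor products are not maximal.
\newblock {\em arXiv preprint arXiv:2610.37616}, 2026.

\bibitem[Tyo26b]{tyomkyn26-plane}
M.~Tyomkyn.
\newblock On plane rigidity matroids.
\newblock {\em arXiv preprint arXiv:2602.11892}, 2026.

\bibitem[Whi83]{whiteley83}
W.~Whiteley.
\newblock Cones, infinity and one-story buildings.
\newblock {\em Structural Topology}, 8:53--70, 1983.

\bibitem[Whi96]{whiteley96}
W.~Whiteley.
\newblock Some matroids from discrete applied geometry.
\newblock In {\em Matroid theory ({S}eattle, {WA}, 1995)}, volume 197 of {\em
  Contemp. Math.}, pages 171--311. Amer. Math. Soc., Providence, RI, 1996.

\end{thebibliography}

\end{document}
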